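\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{thm}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\h}{\mathbb H}
\newcommand{\q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\mq}{\mathbb M^m\times\mathbb Q^n}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[Nonuniqueness of Embedded CMC Spheres]
{On Existence and Nonuniqueness of Embedded Constant Mean Curvature Spheres
of $\mathbb S^m\times\mathbb R^n$ and Related Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rotational constant mean curvature (CMC) spheres of
$\mathbb S^m\times\mathbb R^n$, $m,n\ge2$. We find a number $H_*>0$ such that
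embedded rotational spheres exist for every mean curvature $H>H_*$. When $m+n\le 7$,
we prove that there are infinitely many noncongruent ones of mean curvature
$H_*$. This answers in the negative a uniqueness question raised by Petean and Ruiz on
the basis of numerical evidence. The spheres converge to a CMC hypersurface with a
conical singularity, and their Morse indices tend to infinity. The same holds in
$\mathbb S^m\times\mathbb H^n$ for $m+n\le7$, and in the product of any complex
projective space with $\mathbb R^n$ for $2\le n\le5$. Hence, in each dimension
greater than three, Hopf uniqueness fails for embedded spheres in a simply
connected noncompact symmetric space.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Hopf states that a sphere of constant mean curvature (CMC)
immersed in $\R^3$ is round. Abresch and Rosenberg~\cite{AR} proved that the CMC
spheres of $\s^2\times\R$ and $\h^2\times\R$ are rotational. Later, Meeks, Mira,
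P\'erez and Ros~\cite{MMPR} showed that, in any homogeneous three-manifold, a CMC
sphere is determined up to isometry by the absolute value of its mean curvature.

In higher dimensions, Hsiang constructed nonround immersed CMC spheres in Euclidean
spaces~\cite{Hs1}, which cannot be embedded by Alexandrov's theorem. He also
found infinitely many embedded minimal hyperspheres in
$\s^4$, $\s^5$ and $\s^6$~\cite{Hs2}. In the basic noncompact products, on the
other hand, embedded rotational spheres remain unique. Hsiang and
Hsiang~\cite{HH} and Pedrosa~\cite{pedrosa} showed that $\h^m\times\R$ and
$\s^m\times\R$ contain just one of them for each admissible mean curvature.
There, the mean curvature is a strictly decreasing function of the radius of the
sphere. The nesting and stability of these one-parameter families were studied by
de Lima, Elbert and Nelli~\cite{LEN}.

These results on products with a line rest on a first integral of the CMC
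equation, which is not available in $\s^m\times\R^n$ for $m,n\ge2$. Petean and
Ruiz~\cite{PR} considered the $O(m)\times O(n)$-invariant CMC hypersurfaces of
these spaces. They pointed out that embedded invariant spheres exist for some large
values of the mean curvature $H$, since they bound small isoperimetric regions. Their
numerical solutions indicated that such a sphere, whenever it exists, is
unique for the given $H$, and they noted that a proof would give a good understanding of the
isoperimetric profile (see~\cite[Section 1]{PR}).

In this paper, we show that this uniqueness fails whenever $m+n\le7$, and in
particular in $\s^2\times\R^2$. The failure comes from the spheres whose projection
covers almost all of $\s^m$. Our method applies to a larger class of products,
which we now describe.

Let $\M^m$, $m\ge2$, be a simply connected compact symmetric space of rank one, scaled
to have diameter $\pi$. Fix $o\in\M^m$, and write $\mathcal C$ for its cut locus and $c$
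for the codimension of $\mathcal C$. Thus $c=m$ for the sphere $\s^m$, and $c=2,4,8$ for
the complex, quaternionic and octonionic projective spaces. Let $\q^n$, $n\ge2$, be
the simply connected space form of curvature $-\kappa^2\le 0$, with a fixed origin $0$.
\emph{Throughout the paper, we allow $\kappa>0$ only when $\M^m=\s^m$ and $m\le5$.}
A hypersurface of $\mq$ is called \emph{rotational} if it is invariant under the
product of the isotropy groups of $o$ and $0$. The mean curvature is the sum of
the principal curvatures, and a \emph{sphere} is a hypersurface diffeomorphic to
$\s^{m+n-1}$.

Our first result gives spheres for a whole half-line of mean curvatures.

\begin{restatable}{thm}{existence}\label{th-existence}
There exists $H_*>(n-1)\kappa$ with the following properties:
\begin{itemize}[parsep=1ex]
\item[\rm{\bf A)}] There is a compact rotational hypersurface $\Sigma_*$ of $\mq$
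which is singular along $\mathcal C\times\{0\}$, and elsewhere is smooth, embedded, and
of constant mean curvature $H_*$.
\item[\rm{\bf B)}] For every $H>H_*$, there is an embedded rotational sphere of
constant mean curvature $H$ in $\mq$.
\end{itemize}
\end{restatable}

Transversally to $\mathcal C\times\{0\}$, the hypersurface $\Sigma_*$ is asymptotic to
the minimal cone of $\R^{c+n}$ over a product $\s^{c-1}\times\s^{n-1}$. This cone is
unstable precisely when $c+n\le7$, and that is the range of our main result.

\begin{restatable}{thm}{nonuniqueness}\label{th-nonuniqueness}
Assume that $c+n\le7$. Then, the following hold in $\mq$:
\begin{itemize}[parsep=1ex]
\item[\rm{\bf A)}] There is an infinite sequence $(\Sigma_j)$ of pairwise noncongruent
embedded rotational spheres of constant mean curvature $H_*$.
\item[\rm{\bf B)}] There are $C_0,\varepsilon_0>0$ such that, for
$0<|H-H_*|<\varepsilon_0$, there are at least $C_0\log(1/|H-H_*|)$ pairwise
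noncongruent embedded rotational spheres of constant mean curvature $H$.
\item[\rm{\bf C)}] Both statements remain true with spheres replaced by
hypersurfaces diffeomorphic to $\M^m\times\s^{n-1}$ which are not products of
$\M^m$ with a geodesic sphere.
\end{itemize}
\end{restatable}

Theorem~\ref{th-nonuniqueness} applies to $\s^m\times\R^n$ and $\s^m\times\h^n$ for
$m+n\le7$. It also applies, for every $l\ge1$, to $\mathbb{CP}^l\times\R^n$ with $n\le5$
and to $\mathbb{HP}^l\times\R^n$ with $n\le3$. Taking $\mathbb{CP}^l\times\R^2$ and
$\mathbb{CP}^l\times\R^3$, we get the following contrast with~\cite{MMPR}.

\begin{corollary}
In every dimension $N\ge4$, there is a simply connected noncompact symmetric space
containing infinitely many pairwise noncongruent embedded spheres of the same
constant mean curvature.
\end{corollary}

Our last result describes the behavior of these spheres.

\begin{restatable}{thm}{limit}\label{th-limit}
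The sequences in Theorem~\ref{th-nonuniqueness}-{\bf A} and {\bf C} can be chosen so that:
\begin{itemize}[parsep=1ex]
\item[\rm i)] They converge to $\Sigma_*$ in the Hausdorff distance, and smoothly away
from $\mathcal C\times\{0\}$. Their areas converge to that of $\Sigma_*$.
\item[\rm ii)] Their Morse indices tend to infinity. In particular, all but finitely many
of their terms are unstable and do not bound isoperimetric regions.
\end{itemize}
\end{restatable}

We do not decide whether rotational spheres are unique when $c+n\ge8$, and we make no
claim on the uniqueness of isoperimetric regions.

The spiralling of invariant minimal hypersurfaces around an unstable cone is
classical (see~\cite{ABPRS} and the references therein). The idea of using it to
produce infinitely many closed hypersurfaces is Hsiang's~\cite{Hs2}. A similar conical
transition was proposed by Kol~\cite{kol} for black holes and black strings. In our setting,
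no closed singular hypersurface is given in advance by a symmetry. We obtain $\Sigma_*$ by
shooting on the mean curvature, and our matching argument needs no nondegeneracy
assumption on it.

The paper is organized as follows. In Section~\ref{sec-rotational}, we derive the
equations of rotational CMC hypersurfaces. In Section~\ref{sec-lemmas}, we prove four
lemmas on their solutions. The theorems are proved in Section~\ref{sec-proofs}.

\section{Rotational CMC hypersurfaces}\label{sec-rotational}

Let $u=\pi-{\rm dist}(o,\cdot)$ be the distance to $\mathcal C$ in $\M^m$, and let $r$ be the
distance to $0$ in $\q^n$. The orbit space is the half-strip
$[0,\pi]\times[0,+\infty)$, with metric $du^2+dr^2$. Set
\[
a:=c-1\ge1,\qquad b:=n-1\ge1,\qquad d:=a+b=c+n-2.
\]
Write $\sn r=\sinh(\kappa r)/\kappa$, or $\sn r=r$ if $\kappa=0$, and $\ct=\sn'/\sn$. Then
$\ct>\kappa$ and $\ct'=-1/\sn^2$. Up to a constant factor, the volume of the orbit
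$(u,r)$ is
\[
W=J(u)\sn^b r,\qquad J(u):=\sin^a(u/2)\cos^{m-1}(u/2).
\]
The function
\[
h:=\frac{J'}{J}=\frac a2\cot\frac u2-\frac{m-1}2\tan\frac u2
\]
satisfies $h'<0$ and has a unique zero $\bar u\in(0,\pi)$. Moreover, $uh(u)$ is smooth at
$0$ with value $a$, and $(\pi-u)h(u)\to-(m-1)$ as $u\to\pi$. We also have
\begin{equation}\label{eq-osc}
4|h'(u)|>b^2\kappa^2\quad\text{whenever}\quad |h(u)|\ge b\kappa.
\end{equation}
This is clear for $\kappa=0$. For $\kappa>0$, we have $\M^m=\s^m$ and $a\le4$, so
that $h=a\cot u$ and $|h'|=a+h^2/a>h^2/4$.

Consider a curve $(u(s),r(s))$ parametrized by arclength, with tangent angle $\varphi$.
The hypersurface it generates has mean curvature
$-\varphi'-h(u)\sin\varphi+b\ct r\cos\varphi$, computed as the divergence of the unit normal
$(-\sin\varphi,\cos\varphi)$. Hence it has constant mean curvature $H$ if and only if
\begin{equation}\label{eq-ode}
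u'=\cos\varphi,\qquad r'=\sin\varphi,\qquad
\varphi'=b\ct r\cos\varphi-h(u)\sin\varphi-H.
\end{equation}
The horizontal line $b\ct r=H$, when it exists, and the vertical line $h(u)=-H$ are
solutions. From~\eqref{eq-ode}, we get the flux identities
\begin{align}
(J\sin\varphi)'&=J\cos\varphi\,(b\ct r\cos\varphi-H),\label{eq-flux1}\\
(\sn^b r\cos\varphi)'&=\sn^b r\sin\varphi\,(H+h\sin\varphi).\label{eq-flux2}
\end{align}
Differentiating the last equation in~\eqref{eq-ode} gives
\[
(W\varphi')'=-W\sin\varphi\cos\varphi\,(h'+b/\sn^2r),
\]
where $h'$ stands for $dh/du$. It follows that $y_1=\sin\varphi$ and $y_2=\cos\varphi$
satisfy $(Wy_i')'+WV_iy_i=0$, with
\begin{equation}\label{eq-V}
V_1=\varphi'^2+\cos^2\varphi\Big(h'+\frac b{\sn^2r}\Big),\qquad
V_2=\varphi'^2-\sin^2\varphi\Big(h'+\frac b{\sn^2r}\Big).
\end{equation}

We shall use the following elementary fact.

\medskip
\noindent{\bf Oscillation criterion.}
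\emph{If $y''+Py'+Vy=0$ on a half-line, with $P\to P_\infty$ and
$V\to V_\infty>P_\infty^2/4$ at infinity, then $y$ has arbitrarily large zeros.}
\medskip

Indeed, otherwise $v=y'/y$ would eventually satisfy $v'\le-\epsilon(1+v^2)$ for some
$\epsilon>0$, and so it would blow up in finite time.

Next, we consider the solutions which meet the boundary of the half-strip orthogonally. Put
$p=\sin\varphi$ and $q=\cos\varphi$. By~\eqref{eq-flux1} and~\eqref{eq-flux2}, the ones
through $(\delta,0)$, $(0,\delta)$ and $(\pi,\varrho)$ are, respectively, the solutions of
{\small
\begin{align}
q(r)&=\frac1{\sn^br}\int_0^r\sn^b\cdot\big(H+h(u)\sqrt{1-q^2}\big),
&u(r)&=\delta+\int_0^r\frac q{\sqrt{1-q^2}},\label{eq-axis1}\\
p(u)&=\frac1{J(u)}\int_0^uJ\cdot\big(b\ct r\sqrt{1-p^2}-H\big),
&r(u)&=\delta+\int_0^u\frac p{\sqrt{1-p^2}},\label{eq-axis2}\\
p(u)&=\frac1{J(u)}\int_u^\pi J\cdot\big(H-b\ct r\sqrt{1-p^2}\big),
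&r(u)&=\varrho-\int_u^\pi\frac p{\sqrt{1-p^2}}.\label{eq-axis3}
\end{align}}%
On a short interval, the kernels of these systems are bounded, and each system is a
contraction in the uniform norm. So each has a unique local solution, which is a $C^1$
function of $H$ and of $\delta$ or $\varrho$. Near the boundary orbit, the generated hypersurface
is a $C^{1,1}$ graph solving the CMC equation weakly. It is therefore smooth, by elliptic
regularity. We denote the solutions of~\eqref{eq-ode} given by~\eqref{eq-axis1}
and~\eqref{eq-axis2} by $\Gamma^1_{\delta,H}$ and $\Gamma^2_{\delta,H}$.

\begin{definition}
Follow a solution of~\eqref{eq-ode} forward from a point at which
$0<\varphi<\pi/2$. It is of \emph{type} I (resp.~\emph{type} II) if $\varphi$ first leaves $(0,\pi/2)$
at an interior point of the half-strip, with value $0$ (resp.~$\pi/2$). It is
\emph{closing} if $\varphi$ stays in $(0,\pi/2)$ until the curve meets the side $u=\pi$
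orthogonally.
\end{definition}

Suppose that $\Gamma^1_{\delta,H}$ has $0<\varphi<\pi/2$ along its whole interior and is closing. In the coordinates $(\pi-u,r)$,
it is then a monotone arc joining the two axes orthogonally, and so it is transversal to the rays from the origin. It also
avoids the cut locus. Thus, in exponential coordinates at $(o,0)$, it generates a smooth
radial graph, that is, an embedded sphere. Its projection on $\M^m$ is the ball of radius
$\pi-\delta$ about $o$.

Under the same assumptions, $\Gamma^2_{\delta,H}$ generates the embedded hypersurface
$r=r(u)$, which is diffeomorphic to $\M^m\times\s^{n-1}$ and is not a product. Its
projection on $\q^n$ is an annulus of inner radius $\delta$.

The isometries of $\mq$ preserve the two factors, since the Ricci curvature is positive on
one and nonpositive on the other. Therefore, in either family, \emph{different values of
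$\delta$ give noncongruent hypersurfaces}.

\section{Four Technical Lemmas}\label{sec-lemmas}

\begin{lemma}\label{lem-types}
Let $H\ge b\kappa$. Any solution having $0<\varphi<\pi/2$ at some point is of type {\rm I}, of type
{\rm II}, or closing. Each of the types {\rm I} and {\rm II} persists under small changes of
$H$ and of the initial data. If a closing solution ends at $(\pi,\varrho)$, then
$H>b\ct\varrho>b\kappa$.
\end{lemma}

\begin{proof}
At the point where a solution of type I or II leaves the interval $0<\varphi<\pi/2$, we have
$\varphi'\neq0$. Otherwise, by uniqueness, the solution would be the horizontal or the
vertical line. Hence both types persist under perturbation.

Assume now that $0<\varphi<\pi/2$ on the whole forward interval of existence. Then $u$
and $r$ increase. Let $u_\infty$ be the limit of $u$.

Suppose that $u_\infty<\pi$. Then $\varphi'$ is bounded, the solution exists for all large
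$s$, and $\cos\varphi$ is integrable. So $\varphi\to\pi/2$ and $r\to+\infty$. Consequently,
$\varphi'$ tends to $-h(u_\infty)-H$, which must be zero. It follows that
\[
W'/W=h\cos\varphi+b\ct r\sin\varphi\to b\kappa\quad\text{and}\quad V_2\to|h'(u_\infty)|.
\]
As $|h(u_\infty)|=H\ge b\kappa$, inequality~\eqref{eq-osc} and the oscillation criterion
show that $\cos\varphi$ vanishes somewhere, a contradiction.

Thus $u_\infty=\pi$. For $u>\bar u$, we have $\varphi'>|h|\sin\varphi-H$, and $|h|$ is
increasing. If $|h|\sin\varphi>H$ at a point where $\varphi=\varphi_1$, this inequality
persists and $\varphi$ increases from there on. Then
$d\varphi/du\ge|h|\sin\varphi_1-H$. This is impossible, since $\varphi$ is bounded and $|h|$
is not integrable at $\pi$. Therefore $\sin\varphi\le H/|h|\to0$, so that $r$ has a finite
limit $\varrho$, and the solution is closing.

By~\eqref{eq-flux1}, the solution satisfies~\eqref{eq-axis3}. If $H<b\ct\varrho$, we would have
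$\sin\varphi<0$ near the end. If $H=b\ct\varrho$, the solution would be the horizontal
line. Hence $H>b\ct\varrho$.
\end{proof}

To study the solutions near the corner $(0,0)$, we set
\[
t=\log u,\qquad w=r/u,\qquad z=dr/du=\tan\varphi.
\]
Then~\eqref{eq-ode} becomes
\begin{equation}\label{eq-wz}
w_t=z-w,\qquad z_t=(1+z^2)\Big(b\,u\ct(uw)-uh(u)\,z-Hu\sqrt{1+z^2}\Big).
\end{equation}
For $u=0$, the last factor is $b/w-az$, and there is an equilibrium at
$w=z=w_0:=\sqrt{b/a}$. Writing $Y=(w-w_0,z-w_0)$, we obtain
\begin{equation}\label{eq-Y}
Y_t=AY+R(Y,u,Hu),\qquad A=\begin{pmatrix}-1&1\\-d&-d\end{pmatrix}.
\end{equation}
Here $R$ is smooth near the origin, where both $R$ and $D_YR$ vanish. The characteristic
polynomial of $A$ is $\lambda^2+(d+1)\lambda+2d$, with discriminant $d^2-6d+1$. We fix a
Euclidean norm on the $Y$-plane, and constants $0<\sigma<\gamma$, as follows.
\begin{itemize}[parsep=1ex]
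\item If $d\le5$, that is, $c+n\le7$, the eigenvalues are $-\gamma\pm i\omega$, with
$\gamma=(d+1)/2$ and $0<\omega<\gamma$. We identify the plane with $\mathbb C$ so that $A$ is
multiplication by $-\gamma+i\omega$, and we put $\sigma=\omega/2$.
\item If $d\ge6$, the eigenvalues are distinct and negative. We declare a basis of eigenvectors to be
orthonormal, call the larger eigenvalue $-\gamma$, and put $\sigma=\gamma/2$.
\end{itemize}
In both cases, $\langle AY,Y\rangle\le-\gamma|Y|^2$.

\begin{lemma}\label{lem-corner}
There are $\eta,\varepsilon>0$ such that, for every $H\ge0$, the following hold in the range
$0<u\le u_H:=\varepsilon/(1+H)$.
\begin{itemize}[parsep=1ex]
\item[\rm i)] The disk $\mathcal D=\{|Y|\le\eta\}$ is forward invariant, and
$w,z\ge w_0/2$ on it.
\item[\rm ii)] Let $Z$ be the difference of two distinct solutions in $\mathcal D$, or a nonzero solution
of the linearization of~\eqref{eq-Y} along a solution in $\mathcal D$. Then
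$(\log|Z|)_t\le-(\gamma-\sigma)$. If $d\le5$, we also have
\[
(\log|Z|)_t\ge-(\gamma+\sigma)\quad\text{and}\quad \omega/2\le(\arg Z)_t\le3\omega/2.
\]
\item[\rm iii)] There is a unique solution $Y^H$ which lies in $\mathcal D$ for all
$0<u\le u_H$. It satisfies $|Y^H|\le C(1+H)u$, and its value at a given $u$ is a locally
Lipschitz function of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\eta$ and $\varepsilon<\bar u/2$ so small that $w,z\ge w_0/2$ and $|D_YR|\le\sigma$ for
$Y\in\mathcal D$ and $u\le u_H$. Since $|R(0,u,Hu)|\le C(1+H)u$, we have
\begin{equation}\label{eq-decay}
|Y|_t\le-(\gamma-\sigma)|Y|+C(1+H)e^t.
\end{equation}
Decreasing $\varepsilon$ so that $C\varepsilon<(\gamma-\sigma)\eta$, we get (i). As $\mathcal D$ is
convex, any $Z$ as in (ii) satisfies $|Z_t-AZ|\le\sigma|Z|$. This gives (ii).

By (ii), the solutions with $Y(t_j)=0$, where $t_j\to-\infty$, converge locally uniformly to
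a solution $Y^H$, and no other solution stays in $\mathcal D$ for all $t\le\log u_H$. The bound
on $|Y^H|$ follows from~\eqref{eq-decay}. Finally, $Z=Y^H-Y^{H'}$ is bounded and satisfies
\[
|Z|_t\le-(\gamma-\sigma)|Z|+C|H-H'|,
\]
which gives the Lipschitz dependence.
\end{proof}

We write $\Gamma^H$ for the solution of~\eqref{eq-ode} determined by $Y^H$. It issues from the
corner $(0,0)$ with slope $w_0$.

\begin{lemma}\label{lem-large}
For all sufficiently large $H$, the solution $\Gamma^H$ is of type {\rm I}.
\end{lemma}

\begin{proof}
Consider the function
\[
\Phi(r)=\frac1{\sn^br}\int_0^r\sn^b\tau\,d\tau.
\]
It equals $r/n$ when $\kappa=0$. When $\kappa>0$, it is increasing and has
derivative $1/n$ at $0$ (see~\cite[Lemma 1]{LEN}). In both cases,
$\Phi(r)\ge c_0\min\{r,1\}$ for some $c_0>0$. Below, the positive constants $c_i$ and $C_i$ do
not depend on $H$.

As long as $u\le\bar u$ and $0<\varphi<\pi/2$, we have $h\ge0$. Integrating~\eqref{eq-flux2} from the
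corner then gives $\cos\varphi\ge H\Phi(r)$. For large $H$, it follows that
\[
r\le\frac1{c_0H}\quad\text{and}\quad\cos\varphi\ge c_0Hr.
\]
On the other hand, $r$ is increasing, and Lemma~\ref{lem-corner}-(i) gives
$r\ge w_0u_H/2\ge c_1/H$ for $u\ge u_H$.

Suppose that $\Gamma^H$ is not of type I. By these estimates, it reaches $u=\bar u$ with
$0<\varphi<\pi/2$. On the arc $\bar u/2\le u\le\bar u$, we have
\[
c_1/H\le r\le1/(c_0H)\quad\text{and}\quad\cos\varphi\ge c_0c_1.
\]
Hence $\max W\le C_1\min W$ on this arc and, by~\eqref{eq-V}, $V_1\ge c_2H^2$ there if $H$ is large. The arc has
length at least $\ell=\bar u/2$, and $\sin\varphi$ is a positive solution of
$(Wy')'+WV_1y=0$ on it. Therefore
\[
\int WV_1\zeta^2\le\int W\zeta'^2
\]
for every Lipschitz function $\zeta$ vanishing at its ends. Taking $\zeta=\sin(\pi s/\ell)$ on a subarc
$0\le s\le\ell$, and zero elsewhere, we obtain $c_2H^2\le C_1\pi^2/\ell^2$. This is false for large $H$.
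\end{proof}

The last lemma compares $\Gamma^H$ with the smooth solutions which start near the corner.

\begin{lemma}\label{lem-spiral}
Let $I\subset[0,+\infty)$ be a compact interval, $u_0=\varepsilon/(1+\max I)$, and $i\in\{1,2\}$.
There are $K,\delta_0,C>0$ such that the following hold for $0<\delta\le\delta_0$ and $H\in I$.
\begin{itemize}[parsep=1ex]
\item[\rm i)] After its initial point, $\Gamma^i_{\delta,H}$ satisfies $0<\varphi<\pi/2$ up to $u=u_0$. It
lies in $\mathcal D$ for $K\delta\le u\le u_0$.
\item[\rm ii)] Let $Z(\delta,H)$ be the difference of the $Y$-coordinates of
$\Gamma^i_{\delta,H}$ and $\Gamma^H$ at $u=u_0$. Then $|Z(\delta,H)|\le C\delta^{\gamma-\sigma}$.
\item[\rm iii)] If $d\le5$, then $|Z(\delta,H)|\ge\delta^{\gamma+\sigma}/C$, and $Z$ has a continuous argument
$\vartheta(\delta,H)$ with
\[
\frac\omega2\log\frac1\delta-C\le\vartheta(\delta,H)\le\frac{3\omega}2\log\frac1\delta+C.
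\]
\end{itemize}
\end{lemma}

\begin{proof}
Rescale the curve by $1/\delta$. This replaces $h(u)$, $\ct r$ and $H$ with $\delta h(\delta u)$,
$\delta\ct(\delta r)$ and $\delta H$, and the kernels in~\eqref{eq-axis1} and~\eqref{eq-axis2} are
rescaled accordingly. As $\delta\to0$, the rescaled curves and their angles converge on compact
arcs, uniformly for $H\in I$, to the solution $\Gamma^i_0$ of
\begin{equation}\label{eq-euclid}
u'=\cos\varphi,\qquad r'=\sin\varphi,\qquad\varphi'=\frac br\cos\varphi-\frac au\sin\varphi
\end{equation}
which leaves $(1,0)$ or $(0,1)$ orthogonally. For this system, the flux identities read
\[
(u^a\sin\varphi)'=\frac{b\,u^a\cos^2\varphi}r\quad\text{and}\quad
(r^b\cos\varphi)'=\frac{a\,r^b\sin^2\varphi}u.
\]
Thus $0<\varphi<\pi/2$ on $\Gamma^i_0$ after its initial point.

We recall why $\Gamma^i_0$ is asymptotic to the line $r=w_0u$. Let $(\rho,\psi)$ be polar coordinates in the
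$(u,r)$-plane, and set $\chi=\varphi-\psi$ and $B(\psi)=\cos^a\psi\sin^b\psi$. In the time
$d\tau=ds/\rho$, system~\eqref{eq-euclid} gives
\[
\psi_\tau=\sin\chi,\qquad\chi_\tau=\frac{B'}B\cos\chi-(d+1)\sin\chi,\qquad
(\log\rho)_\tau=\cos\chi.
\]
Hence
\[
(B\cos\chi)_\tau=(d+1)B\sin^2\chi\ge0.
\]
Since $B\cos\chi$ is positive after the initial point, the forward orbit stays in a compact subset of
$\{0<\psi<\pi/2,\ |\chi|<\pi/2\}$. Its limit set is invariant and contained in $\{\chi=0\}$. So this set
is the single point at which $\chi=0$ and $B'(\psi)=0$, that is, $\tan\psi=w_0$. Consequently,
$u\to+\infty$ and $Y\to0$ along $\Gamma^i_0$.

Choose $K>1$ such that the value $Y_0$ of $Y$ on $\Gamma^i_0$ at $u=K$ satisfies $|Y_0|<\eta$. We have
$Y_0\ne0$, because $\Gamma^i_0$ is not the line $r=w_0u$. The coordinates $(w,z)$ are scale
invariant. So the value of $Y$ on $\Gamma^i_{\delta,H}$ at $u=K\delta$ tends to $Y_0$ as $\delta\to0$. By
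Lemma~\ref{lem-corner}-(i), for small $\delta$, the solution stays in $\mathcal D$ for
$K\delta\le u\le u_0$.

We now check the angle on the initial arc $u\le K\delta$. For $i=1$, the function $\sin\varphi$ is bounded below by a
positive constant, by the convergence to $\Gamma^1_0$. Also, $\cos\varphi>0$ by~\eqref{eq-flux2}, since $h>0$ on
this arc. For $i=2$, the function $\cos\varphi$ is bounded below by a positive constant, and
$\sin\varphi>0$ by~\eqref{eq-flux1}, since $\ct r$ is of order $1/\delta$. This proves (i).

By Lemma~\ref{lem-corner}-(iii), the value of $Y^H$ at $u=K\delta$ is $O(\delta)$. Therefore, the difference of the two
solutions at $u=K\delta$ tends to $Y_0\neq0$, uniformly for $H\in I$. For small $\delta$, its norm is bounded above and below
and, if $d\le5$, it has a bounded continuous argument. Statements (ii) and (iii) follow by integrating the
inequalities of Lemma~\ref{lem-corner}-(ii) from $t=\log(K\delta)$ to $t=\log u_0$.
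\end{proof}

\section{Proofs of Theorems \ref{th-existence}--\ref{th-limit}}\label{sec-proofs}

We restate each theorem before proving it.

\existence*

\begin{proof}
Define
\[
H_*:=\sup\{H\ge b\kappa\,;\ \Gamma^H\ \text{is not of type I}\}.
\]
A solution of type I has $\varphi'=b\ct r-H<0$ at the point where $\varphi$ reaches $0$, and so
$H>b\kappa$. Thus the above set contains $b\kappa$. It is bounded by Lemma~\ref{lem-large}.

By Lemmas~\ref{lem-types} and~\ref{lem-corner}-(iii), each of the types I and II is an open condition on
$H\in[b\kappa,+\infty)$. Hence $\Gamma^{H_*}$ is not of type I. It is not of type II either, since $\Gamma^H$ is of type I for
every $H>H_*$. Therefore $\Gamma^{H_*}$ is closing. If $(\pi,\varrho_*)$ denotes its endpoint, Lemma~\ref{lem-types} gives
\begin{equation}\label{eq-strict}
H_*>b\ct\varrho_*>b\kappa.
\end{equation}
This curve is a graph over $0\le u\le\pi$, and it issues from the corner with slope $w_0$. The hypersurface
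$\Sigma_*$ it generates is the one claimed in {\bf A}.

To prove {\bf B}, fix $H>H_*$, and define $\delta_H\in(0,\pi)$ by $h(\delta_H)=-H$. For
$0<\delta<\delta_H$, we have $H+h(\delta)>0$. By~\eqref{eq-axis1}, the solution $\Gamma^1_{\delta,H}$ then has
$0<\varphi<\pi/2$ on a short arc after its initial point, locally uniformly in $\delta$. So its type is well defined, and types I
and II correspond to disjoint open subsets of $(0,\delta_H)$. By Lemma~\ref{lem-spiral}-(i) and (ii), the solution is of
type I for small $\delta$, since $\Gamma^H$ is of type I.

For $\delta=\delta_H$, the solution is the vertical line. Given $r_1>0$, the solutions with $\delta$ near $\delta_H$ are graphs
$u=U(r,\delta)$ over $[0,r_1]$. Differentiating~\eqref{eq-axis1}, we see that
$y=\partial_\delta U(\cdot,\delta_H)$ satisfies
\[
y''+b\ct r\,y'+|h'(\delta_H)|\,y=0,\qquad y(0)=1.
\]
By~\eqref{eq-osc} and the oscillation criterion, $y$ has infinitely many zeros, all of them simple. So we can choose $r_1$ with
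$y'(r_1)>0$. For $\delta<\delta_H$ close to $\delta_H$, we then have $\partial_rU(r_1,\delta)<0$, while $\varphi$ stays close to
$\pi/2$ on $[0,r_1]$. These solutions are of type II.

As $(0,\delta_H)$ is connected, some $\Gamma^1_{\delta,H}$ is of neither type. By Lemma~\ref{lem-types}, it is closing, and
so it generates an embedded sphere.
\end{proof}

\nonuniqueness*

\begin{proof}
Let $I\subset(b\kappa,+\infty)$ be a compact interval with $H_*$ in its interior. Fix $i\in\{1,2\}$, and
let $u_0$, $Z$ and $\vartheta$ be as in Lemma~\ref{lem-spiral}. Denote by $Y(H)$ the value of $Y^H$ at $u=u_0$,
and set $Y_*=Y(H_*)$.

\medskip
\noindent\emph{Step 1: The closing solutions near $\Gamma^{H_*}$.}
For $(\varrho,H)$ near $(\varrho_*,H_*)$, follow backwards the solution of~\eqref{eq-axis3} through
$(\pi,\varrho)$. It reaches $u=u_0$ and satisfies $0<\varphi<\pi/2$ for $u_0\le u<\pi$. Near $u=\pi$, this follows
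from~\eqref{eq-axis3} and~\eqref{eq-strict}. On the remaining compact interval, it follows by continuous dependence.

Let $P(\varrho,H)$ be the value of $Y$ on this solution at $u=u_0$. Then $P$ is of class $C^1$ and
$P(\varrho_*,H_*)=Y_*$. Moreover, $\partial_\varrho P(\varrho_*,H_*)\ne0$. Indeed, \eqref{eq-axis3} shows that
$\partial r/\partial\varrho$ is close to $1$ at a fixed $u_1$ close to $\pi$, and the flow from $u_1$ to $u_0$ is a local
diffeomorphism.

Choose real linear functionals $L$ and $L_1$ on the $Y$-plane such that, at $(\varrho_*,H_*)$,
\[
L(\partial_\varrho P)=0,\qquad\|L\|=1,\qquad L_1(\partial_\varrho P)=1.
\]
By the implicit function theorem, the equation $L_1(P(\varrho,H))=L_1(Y)$ defines a $C^1$ function $\varrho(Y,H)$ near
$(Y_*,H_*)$. Put
\[
\Psi(Y,H):=L\big(Y-P(\varrho(Y,H),H)\big).
\]
Then $\Psi(Y_*,H_*)=0$ and $D_Y\Psi(Y_*,H_*)=L$. Furthermore, $\Psi(Y,H)=0$ implies that
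$Y=P(\varrho(Y,H),H)$. In that case, the solution with data $Y$ at $u=u_0$ is closing.

Since $\Psi$ is $C^1$ and $Y(H)$ is Lipschitz, there is $C_1>0$ such that
\begin{equation}\label{eq-Psi}
|\Psi(Y(H)+Z,H)-L(Z)|\le\tfrac12|Z|+C_1|H-H_*|
\end{equation}
whenever $|Z|$ and $|H-H_*|$ are small.

\medskip
\noindent\emph{Step 2: Matching.}
Write $L(Z)={\rm Re}(e^{-i\vartheta_0}Z)$. By Lemma~\ref{lem-spiral}-(ii), we can fix $\delta_1\in(0,\delta_0]$ such that, for
all $H$ near $H_*$, the function
\[
G_H(\delta):=\Psi\big(Y(H)+Z(\delta,H),H\big),\qquad0<\delta\le\delta_1,
\]
is defined and continuous, and~\eqref{eq-Psi} applies. Set
\[
\delta(H):=C_2|H-H_*|^{1/(\gamma+\sigma)}.
\]
By Lemma~\ref{lem-spiral}-(iii), if $C_2$ is large, then $|Z(\delta,H)|>2C_1|H-H_*|$ for
$\delta(H)<\delta\le\delta_1$. For such a $\delta$, inequality~\eqref{eq-Psi} shows that
\begin{equation}\label{eq-sign}
\vartheta(\delta,H)=\vartheta_0+j\pi,\ \ j\in\mathbb Z\quad\Longrightarrow\quad(-1)^jG_H(\delta)>0.
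\end{equation}

Now let $\delta$ decrease from $\delta_1$, and consider the first values at which $\vartheta(\delta,H)$ attains the successive
levels $\vartheta_0+j\pi$ above $\vartheta(\delta_1,H)$. By~\eqref{eq-sign}, $G_H$ has a zero between any two consecutive
such values in $(\delta(H),\delta_1)$.

For $H=H_*$, we have $\delta(H_*)=0$ and $\vartheta(\delta,H_*)\to+\infty$ as $\delta\to0$. Hence $G_{H_*}$ has a sequence of
distinct zeros tending to $0$. For $H\ne H_*$, Lemma~\ref{lem-spiral}-(iii) shows that $G_H$ has at least
\[
\frac{\omega}{2\pi}\log\frac1{\delta(H)}-C_3=\frac{\omega}{2\pi(\gamma+\sigma)}\log\frac1{|H-H_*|}-C_4
\]
zeros, where $C_3$ and $C_4$ do not depend on $H$.

By Step 1 and Lemma~\ref{lem-spiral}-(i), each zero $\delta$ gives a closing solution $\Gamma^i_{\delta,H}$ with
$0<\varphi<\pi/2$ along its whole interior. As we saw in Section~\ref{sec-rotational}, these solutions generate pairwise
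noncongruent embedded hypersurfaces. For $i=1$ they are spheres, which proves {\bf A} and {\bf B}. The case $i=2$ proves
{\bf C}.
\end{proof}

\limit*

\begin{proof}
Let $\delta_j\to0$ be the zeros of $G_{H_*}$ found above, and let $\Sigma_j$ be the hypersurface generated by
$\Gamma^i_{\delta_j,H_*}$.

Fix $u'\in(0,u_0]$. By Lemma~\ref{lem-corner}-(ii), the data of these curves at $u=u'$ converge to those of
$\Gamma^{H_*}$. By Step 1 of the preceding proof, the heights of their endpoints converge to $\varrho_*$. Thus they converge
to $\Gamma^{H_*}$ on $u'\le u\le\pi$. The convergence of the hypersurfaces is smooth there, by elliptic regularity.

For large $j$, the remaining arc is monotone and lies in $\{u\le u',\ r\le Cu'\}$, with $C$ independent of $j$ and $u'$. So it
has length $O(u')$, and it generates a piece of area $O(u'^{\,d+1})$. The same holds for $\Gamma^{H_*}$. Letting $u'\to0$, we obtain (i).

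To prove (ii), take a nonzero solution of the linearization of~\eqref{eq-Y} along
$\Gamma^i_{\delta_j,H_*}$, for $K\delta_j\le u\le u_0$. Denote its $w$-component by $\dot w$. It arises from a variation
through hypersurfaces of mean curvature $H_*$. Therefore the normal component of this variation,
\[
f=u\,\dot w\cos\varphi,
\]
is a Jacobi field on the corresponding part of $\Sigma_j$.

By Lemma~\ref{lem-corner}-(ii), the linearized solution turns through an angle of at least
$(\omega/2)\log(u_0/(K\delta_j))$. Since $\dot w$ is a nonzero real linear functional of it, the number $N_j$ of zeros of $f$ on
this arc tends to infinity. The region of $\Sigma_j$ between two consecutive zeros has first Dirichlet eigenvalue $0$ for the
Jacobi operator. The region formed by two adjacent ones then has negative first eigenvalue, by strict domain monotonicity.
Hence the Morse index of $\Sigma_j$ is at least $\lfloor(N_j-1)/2\rfloor$, which tends to infinity.

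Finally, a closed CMC hypersurface which is stable for volume-preserving variations has Morse index at most one, and smooth
boundaries of isoperimetric regions are stable in this sense. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} U. Abresch, H. Rosenberg: A Hopf differential for constant mean curvature
surfaces in $\s^2\times\R$ and $\h^2\times\R$. Acta Math. {\bf 193} (2004), 141--174.

\bibitem{ABPRS} H. Alencar, A. Barros, O. Palmas, J. G. Reyes, W. Santos:
$O(m)\times O(n)$-invariant minimal hypersurfaces in $\R^{m+n}$. Ann. Global Anal. Geom.
{\bf 27} (2005), 179--199.

\bibitem{LEN} R. F. de Lima, M. F. Elbert, B. Nelli: On stability and isoperimetry of
constant mean curvature spheres of $\h^n\times\R$ and $\s^n\times\R$. arXiv:2301.11038.

\bibitem{HH} W.-T. Hsiang, W.-Y. Hsiang: On the uniqueness of isoperimetric solutions and
imbedded soap bubbles in non-compact symmetric spaces, I. Invent. Math. {\bf 98} (1989), 39--58.

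\bibitem{Hs1} W.-Y. Hsiang: Generalized rotational hypersurfaces of constant mean curvature in
the Euclidean spaces, I. J. Differential Geom. {\bf 17} (1982), 337--356.

\bibitem{Hs2} W.-Y. Hsiang: Minimal cones and the spherical Bernstein problem, I. Ann. of Math.
{\bf 118} (1983), 61--73.

\bibitem{kol} B. Kol: Topology change in general relativity, and the black-hole black-string
transition. arXiv:hep-th/0206220.

\bibitem{MMPR} W. H. Meeks III, P. Mira, J. P\'erez, A. Ros: Constant mean curvature spheres in
homogeneous three-manifolds. Invent. Math. {\bf 224} (2021), 147--244.

\bibitem{pedrosa} R. H. L. Pedrosa: The isoperimetric problem in spherical cylinders. Ann. Global
Anal. Geom. {\bf 26} (2004), 333--354.

\bibitem{PR} J. Petean, J. M. Ruiz: Minimal hypersurfaces in $\R^n\times\s^m$. arXiv:1405.3855.

\end{thebibliography}

\end{document}
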